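# A one-page proof of the resolution bound for Tutte–Floater drawings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Battista and Frati proved that a convex-combination drawing of an $n$-vertex maximal plane graph has resolution at least $\frac r2(\lambda/3)^n$, where $\lambda$ is the smallest weight and $r$ is the resolution of the outer triangle. We give a one-page elementary proof of the stronger bound $r\lambda^{n-3}$. Neither the constant factor nor the exponent of this bound can be improved.

## 1. Introduction

Let $G$ be a maximal plane graph with $n\ge4$ vertices. All its faces are triangles, and it has three outer and $n-3$ internal vertices. An *F-drawing* of $G$ is a planar straight-line drawing $\Gamma$ in which every internal vertex $v$ is a weighted average of its neighbors:

$$
v=\sum_{u\in N(v)}\lambda_{vu}\,u,\qquad \lambda_{vu}>0,\qquad \sum_{u\in N(v)}\lambda_{vu}=1. \tag{1}
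$$

Here we identify vertices with points. For any weights and any outer triangle $\Delta$, there is exactly one such drawing. This is due to Tutte [10] for $\lambda_{vu}=1/\deg v$, and to Floater [4] in general.

The *objects* of a drawing are its vertices and its closed edges. Its *resolution* is the smallest distance between two disjoint objects divided by the largest such distance. Let $r$ be the resolution of $\Delta$, and put

$$
\lambda_v=\min_{u\in N(v)}\lambda_{vu},\qquad \lambda=\min_v\lambda_v,\qquad \Pi=\prod_v\lambda_v,
$$

where $v$ ranges over the internal vertices.

**Previous results.** Eades and Garvan [3] showed that Tutte's drawings can have exponentially small resolution. For Tutte's weights and a suitably chosen outer face, integrality arguments give a lower bound of $2^{-O(n)}$ [7, 8]. For general weights, the best bound I know is the main theorem of Di Battista and Frati [2, Theorem 1]: the resolution is at least $\frac r2(\lambda/3)^n$. They also give examples with resolution at most $r(\lambda/(1-\lambda))^{n-4}$. I know of no other proof of their theorem.

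**Theorem 1.** *Every F-drawing of a maximal plane graph with $n\ge4$ vertices has resolution at least*

$$
r\,\Pi\ \ge\ r\lambda^{n-3}.
$$

This exceeds the bound of [2] by a factor of $2\cdot3^n/\lambda^3$.

**What is new.** The proof in [2] uses nine lemmas. It analyzes the angles around a closest vertex–edge pair. It then builds a sequence of biconnected subgraphs, subject to four invariants, inside strips of prescribed widths.

We keep their idea of widening a strip by means of (1), with planarity supplying a vertex at which to do so. Three changes remove the rest of the construction.

- The vertex comes from a single lemma about an *arbitrary* strip containing a face. No subgraphs or invariants need to be maintained.
- We widen the strip on one side only, far enough to capture *all* neighbors of that vertex. Each vertex is therefore used at most once, which gives the product $\Pi$.
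- A piecewise linear function replaces the analysis of the closest pair.

The lemma adapts a device from proofs of Tutte's theorem (see [9]): the vertices on one side of a line induce a connected subgraph, which can be contracted to exhibit a forbidden minor.

Section 2 is the complete proof. The only outside fact it uses is that a planar graph has no $K_5$ minor. Section 3 shows that the bound is sharp and specializes it to Tutte's weights. The appendix, which is not needed for Theorem 1, treats 3-connected graphs.

## 2. Proof of Theorem 1

A *strip* is the closed region between two parallel lines. Its *width* is the distance between them.

**Lemma 2.** *Suppose a horizontal strip contains an internal face of $\Gamma$ but does not contain $\Delta$. Then some internal vertex in the strip has a neighbor above the strip or a neighbor below the strip, but not both.*

*Proof.* Let $A$ and $B$ be the sets of vertices above and below the strip. Color a face black if its three vertices lie in the strip, and white otherwise. Some internal face is black, and the outer face is white.

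The edges that separate a black face from a white face form a nonempty graph. All its degrees are even, because the color changes an even number of times around a vertex. So this graph contains a cycle $C$. Every vertex of $C$ is on both a black and a white triangle. Hence it lies in the strip and has a neighbor in $A\cup B$.

If $A$ or $B$ is empty, any internal vertex on $C$ will do. There is one, since the strip contains at most two outer vertices.

Now let both sets be nonempty. An internal vertex is surrounded by triangles, so it has a strictly higher neighbor. Thus from any vertex of $A$ we can climb, within $A$, to an outer vertex. The outer vertices are pairwise adjacent, so $A$ induces a connected subgraph containing an outer vertex. The same holds for $B$. In particular, an edge joins $A$ to $B$.

If every vertex of $C$ had neighbors in both $A$ and $B$, then contracting $A$ and $B$ to single vertices and $C$ to a triangle would give a $K_5$ minor. So some vertex of $C$ has neighbors in exactly one of the two sets. This vertex is internal, because an outer vertex in the strip is adjacent to both $A$ and $B$. ∎

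**Lemma 3.** *If a strip of width $h$ contains an internal face of $\Gamma$, then a strip of width at most $h/\Pi$ contains $\Delta$.*

*Proof.* We widen the strip until it contains $\Delta$. Suppose the current strip has width $w$ and does not contain $\Delta$. Let $v$ be a vertex given by Lemma 2. Equation (1) holds in every Cartesian coordinate system. Choose one in which the strip is $\{0\le y\le w\}$ and no neighbor of $v$ has $y<0$. Then every neighbor $u$ of $v$ satisfies

$$
0\ \le\ \lambda_v\,y(u)\ \le\ \sum_{z\in N(v)}\lambda_{vz}\,y(z)\ =\ y(v)\ \le\ w .
$$

Replace the strip by the larger strip $\{0\le y\le w/\lambda_v\}$. From now on $v$ has no neighbor outside the strip, so it is never chosen again. The process therefore stops, and the final width is at most $h/\prod_v\lambda_v$. ∎

*Proof of Theorem 1.* Let $h$ be the smallest altitude of any internal face, and let $D$ be the length of the longest side of $\Delta$. All distances in $\Gamma$ are at most $D$, so the following two claims suffice.

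**(a) $h\ge r\,\Pi D$.** Some internal face lies in a strip of width $h$. By Lemma 3, $\Delta$ lies in a strip of width at most $h/\Pi$, which we take to be horizontal. The vertical line through a corner of $\Delta$ with median $x$-coordinate meets the opposite side. So the distance from that corner to that side is at most $h/\Pi$. By the definition of $r$, this distance is at least $rD$.

**(b) Disjoint objects $X$ and $Y$ are at distance at least $h$.** Let $\varphi:\Delta\to\mathbb R$ equal $1$ at the vertices of $X$, equal $0$ at all other vertices, and be affine on each internal face. Then $\varphi=1$ on $X$ and $\varphi=0$ on $Y$.

On each face, $\varphi$ is constant along some side and differs from that constant by at most $1$ at the opposite corner. So its gradient has length at most $1/h$. A segment from $X$ to $Y$ stays in $\Delta$, and $\varphi$ changes by $1$ along it. Its length is therefore at least $h$. ∎

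## 3. Sharpness and Tutte's weights

Open Problem 2 of [2] asks for the base of the exponential in the worst-case resolution, up to lower-order terms. Theorem 1 and the next proposition show that it is $\lambda+O(\lambda^3)$. The example is that of [3], with the weights of [2] and a slightly finer estimate.

**Proposition 4.** *For all $n\ge4$, $0<\lambda\le\frac14$ and $0<r\le\frac{\sqrt3}2$, some F-drawing with these parameters has resolution at most*

$$
r\left(\frac{\lambda}{1-2\lambda^2}\right)^{n-3}.
$$

*Proof.* Let $m=n-3$. The outer vertices are $a=(0,\frac12)$, $b=(0,-\frac12)$ and $v_0=(r,0)$. This triangle has longest side $1$ and resolution $r$. Add a path $v_0v_1\cdots v_m$, and join each new vertex to $a$ and $b$. Each internal vertex gives weight $\lambda$ to each of its neighbors on the path, and splits the remaining weight equally between $a$ and $b$. The smallest weight is $\lambda$.

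By symmetry, $v_i=(x_i,0)$ with $x_i>0$. Setting $x_{m+1}=0$, we have $x_i=\lambda(x_{i-1}+x_{i+1})$ for $1\le i\le m$. If $x_{i+1}\le2\lambda x_i$, which holds for $i=m$, then

$$
x_i\le\frac{\lambda}{1-2\lambda^2}\,x_{i-1}\le2\lambda x_{i-1}.
$$

By downward induction this holds for all $1\le i\le m$. Hence $x_m\le r\,(\lambda/(1-2\lambda^2))^m$. Finally, $x_m$ is the distance from $v_m$ to the edge $ab$. ∎

For each fixed $n$ and $r$, the ratio of this upper bound to $r\lambda^{n-3}$ tends to $1$ as $\lambda\to0$. So the constant factor and the exponent in Theorem 1 are optimal.

The same open problem asks to close the gap between $r\,2^{-O(n\log n)}$ and $r\,2^{-\Omega(n)}$ for Tutte's weights. The product form of Theorem 1 does so.

**Corollary 5.** *Tutte's drawing of a maximal plane graph with $n\ge4$ vertices has resolution at least $r\,6^{-(n-3)}$.*

*Proof.* The graph has $3n-6$ edges, and each outer vertex has degree at least $3$. So the internal degrees sum to at most $6n-21<6(n-3)$. By the inequality of arithmetic and geometric means, $1/\Pi=\prod_v\deg v\le6^{n-3}$. ∎

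## Appendix. An extension to 3-connected graphs

Di Battista and Frati ask for an extension to 3-connected graphs [2, Open Problem 1]. They also describe an algebraic approach that they did not complete [2, Section 3.1]. Here a determinant argument gives such an extension, with the shape of the outer polygon measured by areas.

Let $G$ be a 3-connected plane graph whose outer cycle is drawn as a strictly convex polygon $P$. We use Menger's theorem and the Tutte–Floater theorem [4, 5, 10]. The latter says that for all positive weights, (1) has a unique solution, and this solution is a planar drawing of $G$ with the given embedding and strictly convex faces.

**Theorem 6.** *Let $D$ be the diameter of $P$, and let $\alpha$ be the smallest area of a triangle spanned by three corners of $P$. Any three vertices of an internal face span a triangle of area at least $\alpha\Pi$. The resolution of the drawing is at least $(2\alpha/D^2)\,\Pi$.*

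When $P$ is a triangle, $2\alpha/D^2=r$. The expansion below is the one behind the matrix-tree theorem [1]. Concentrating the weights on disjoint paths is an idea of Linial, Lovász and Wigderson [6].

*Proof.* Let $a,b,c$ lie in counterclockwise order on an internal face. Write each point $(x,y)$ as the row $(1,x,y)$. Then (1) reads $LZ=R$, where:

- the rows of $Z$ are the internal vertices;
- $L=I-W$, and $W$ is the matrix of weights between internal vertices;
- row $v$ of $R$ is $\sum_{u\text{ outer}}\lambda_{vu}\,u$.

The matrix $W$ is nonnegative with row sums at most $1$. So for $0\le t<1$,

$$
\det(I-tW)=\exp\Big(-\sum_{k\ge1}t^k\operatorname{tr}(W^k)/k\Big)\in(0,1].
$$

Letting $t\to1$ gives $0\le\det L\le1$.

The $3\times3$ matrix with rows $a,b,c$ has the form $EZ+K$, where $E$ and $K$ do not depend on the weights $\Lambda=(\lambda_{vu})$. Define

$$
F(\Lambda)=\det\begin{pmatrix}L&-R\\E&K\end{pmatrix}.
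$$

When $L$ is invertible, block elimination gives

$$
F(\Lambda)=\det L\cdot\det(EZ+K)=2\det L\cdot\operatorname{area}(abc), \tag{2}
$$

where the area is signed. By the Tutte–Floater theorem, $F\ge0$ for positive weights. By continuity, $F\ge0$ also when some weights vanish.

Let $\sigma$ range over the maps that assign to each internal vertex one of its neighbors. Identify $\sigma$ with the weights in which each $v$ puts weight $1$ on $\sigma(v)$. The determinant is linear in each row, so

$$
F(\Lambda)=\sum_\sigma F(\sigma)\prod_v\lambda_{v\sigma(v)}\ \ge\ \Pi\cdot\max_\sigma F(\sigma). \tag{3}
$$

By Menger's theorem, there are three disjoint, possibly trivial, paths from $a,b,c$ to the outer cycle, each meeting that cycle only at its last vertex. Let $\sigma$ follow these paths. Let it send every other internal vertex one step closer to the union of the paths and the outer cycle.

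This $\sigma$ has no cycles, so its matrix $W$ is nilpotent and its matrix $L$ has determinant $1$. The corresponding solution places $a,b,c$ at three distinct corners of $P$. Since $F(\sigma)\ge0$, equation (2) gives $F(\sigma)\ge2\alpha$. For the original weights, (2), (3) and $\det L\le1$ now give $\operatorname{area}(abc)\ge\alpha\Pi$.

Finally, triangulate each internal face by diagonals. Every resulting triangle has all altitudes at least $2\alpha\Pi/D$. The argument of claim (b) in Section 2, with $P$ in place of $\Delta$, gives the resolution bound. ∎
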